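\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{se}[thm]{}

\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Graph Reconstruction without Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C60, 20E08, 37B10, 46L55, 47L65}
\keywords{\normalfont graph reconstruction, boundary operator algebra, time evolution, Busemann function}

\begin{abstract} \noindent
Cornelissen and Marcolli showed that a finite multigraph of minimal degree at least three is determined by its non-involutive boundary algebra together with a time evolution. We give a short elementary proof, which uses no KMS states, no measures and no rigidity theorem. It also shows exactly how the system depends on the generators and the base point used to define it.
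\end{abstract}

\maketitle

\section{Introduction}

How much of a graph is remembered by an operator algebra built from it? For the crossed product of the boundary of the universal covering tree by the fundamental group, Robertson \cite{R} found that only the first Betti number survives. Cornelissen and Marcolli \cite{CM} showed that the same holds for a natural non-involutive subalgebra, but that this subalgebra determines the whole graph once it is equipped with a time evolution. Their proof passes through equilibrium states and measure-theoretic rigidity. The purpose of this note is to read the graph off from the system directly. (Our references to \cite{CM} are to the arXiv version.)

\begin{se} \label{setup}
Throughout, a \emph{graph} $X$ is finite, connected and unoriented, may have loops and multiple edges, and has all degrees at least three. Its first Betti number $g_X$ is then at least two. We view the universal covering tree $T_X$ as a metric space with edges of length one, and write $\Lambda_X$ for its boundary. The fundamental group $\Gamma_X$ acts freely on $T_X$. We choose a base point $x_0 \in T_X$ and a set $S_X$ of $g_X$ generators of $\Gamma_X$, that is, a free basis. The subscript $X$ is dropped when only one graph is involved.

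The elements of $S^{\pm}=S \cup S^{-1}$ are called \emph{letters}. We use the standard identification of $\Lambda$ with the space of infinite reduced words $\xi=\xi_1\xi_2\cdots$, on which $\Gamma$ acts by concatenation and cancellation. It comes from the orbit map $\gamma \mapsto \gamma x_0$, which is an equivariant quasi-isometry and so induces an equivariant homeomorphism of spaces of ends \cite[I.8.19, I.8.29]{BH}.
\end{se}

\begin{se}
There are four ways to compare the boundary actions of two graphs. Each asks for a homeomorphism $\Phi \colon \Lambda_X \isomto \Lambda_Y$ and a family of maps $\alpha_\xi$, locally constant in $\xi \in \Lambda_X$, such that
$$ \Phi(\gamma \xi)=\alpha_\xi(\gamma)\Phi(\xi) $$
for all $\gamma$ in the domain of $\alpha_\xi$. If the $\alpha_\xi$ are group isomorphisms $\Gamma_X \to \Gamma_Y$, the actions are \emph{locally isomorphic}. If they are bijections $S_X \to S_Y$, the actions are \emph{piecewise conjugate}. When $\alpha_\xi$ is independent of $\xi$, one says \emph{isomorphic} and \emph{conjugate}, respectively.
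\end{se}

\begin{se}
The \emph{boundary algebra} $A=C(\Lambda) \rtimes \Gamma$ is the universal $C^*$-algebra generated by $C(\Lambda)$ and a unitary representation $\mu$ of $\Gamma$ with
\begin{equation} \label{cov} f\mu_\gamma=\mu_\gamma\,(f \circ \gamma). \end{equation}
Let $A^\dagger$ be the closed subalgebra generated by $C(\Lambda)$ and the $\mu_s$ for $s \in S$. It is the closed span of the monomials $\mu_w f$, where $w$ lies in the monoid $\Gamma^+$ generated by $S$. Isomorphisms of Banach algebras are understood to be bounded, but need not be isometric. The first of the two theorems of \cite{CM} concerns these objects without a time evolution.
\end{se}

\begin{thm}[{\cite[Theorem 1.5]{CM}}] \label{m}
For graphs $X$ and $Y$, with any bases $S_X$ and $S_Y$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] the $C^*$-algebras $A_X$ and $A_Y$ are isomorphic;
\item[\textup{(b)}] they are stably isomorphic;
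\item[\textup{(c)}] they are strongly Morita equivalent;
\item[\textup{(d)}] the Banach algebras $A_X^\dagger$ and $A_Y^\dagger$ are isomorphic;
\item[\textup{(e)}] the boundary actions are piecewise conjugate;
\item[\textup{(f)}] they are conjugate;
\item[\textup{(g)}] they are locally isomorphic;
\item[\textup{(h)}] they are isomorphic;
\item[\textup{(i)}] $g_X=g_Y$.
\end{enumerate}
\end{thm}

The proof in \cite{CM} uses the Kirchberg--Phillips classification and the piecewise conjugacy theorem of Davidson and Katsoulis \cite{DK}. Section 2 needs neither, although the implication from (c) to (i) still goes through $K$-theory, as in \cite{R}.

The main result is the reconstruction theorem. It involves the Busemann function
$$ B(x,y,\xi)=\lim_{z \to \xi} \bigl(d(x,z)-d(y,z)\bigr) \qquad (x,y \in T,\ \xi \in \Lambda). $$
An isomorphism of \emph{quantum statistical mechanical systems} is an isomorphism of Banach algebras that intertwines the time evolutions.

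\begin{thm}[{cf.\ \cite[Theorem 1.6]{CM}}] \label{mm}
The formula
\begin{equation} \label{time} \sigma_t(\mu_\gamma f)=\mu_\gamma\, e^{itB(x_0,\gamma^{-1}x_0,-)} f \end{equation}
defines a one-parameter group of automorphisms of $A^\dagger$. If
$$ (A_X^\dagger,\sigma_X) \cong (A_Y^\dagger,\sigma_Y) $$
for some bases and base points, then the graphs $X$ and $Y$ are isomorphic. Conversely, isomorphic graphs, with corresponding bases and base points, have isomorphic systems.

More precisely, the systems defined by $(X,S_X,x_0)$ and $(Y,S_Y,y_0)$ are isomorphic if and only if there is an isomorphism of trees $F \colon T_X \isomto T_Y$ with $F(x_0)=y_0$ and $FS_XF^{-1}=S_Y$.
\end{thm}

This time evolution goes back to Lott \cite{Lott}. The argument in \cite{CM} obtains a boundary map from \cite{DK}, converts KMS states into conformal measures by a theorem of Kumjian and Renault \cite{KR}, identifies these measures by work of Coornaert \cite{Co}, and ends with the rigidity theorem of Hersonsky and Paulin \cite{HP}; see also \cite{CK} for the last step. The proof in Section 3 needs only the description of $\Lambda$ by words and the continuity of Fourier coefficients in a crossed product. The invariant characters of the system are the points of $\Lambda$. Certain eigenfunctionals of $\sigma$ then tell us where the generators send each point, and with which value of the Busemann function. An induction on word length shows that the generators can be labelled consistently. Finally, a formula exhibits the tree as a subset of $C(\Lambda)$.

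Several of these ideas have precedents. Detecting points by characters and arrows by point derivations, or by first Fourier coefficients, is the method of Katsoulis and Kribs \cite{KKr}, Solel \cite{So}, Davidson and Katsoulis \cite{DK}, and Kakariadis and Katsoulis \cite{KK}. Its difficult cases, fixed points and multiple arrows, disappear here because of the time evolution. The induction is in the spirit of the amalgamation theory of one-sided shifts \cite{W}, \cite{BFK}. The last step is a version of Chiswell's construction of a tree from a length function \cite{Ch}, carried out inside a Kuratowski-type embedding.

\begin{remark}
The statement in \cite{CM} does not say how the choices for $X$ and $Y$ are related. In the converse direction they cannot be arbitrary: one graph can give non-isomorphic systems (Remark \ref{choices}). In the reconstruction direction, \cite{CM} treats the induced boundary map as equivariant, whereas \cite{DK} provides a piecewise conjugacy. Equivariance is proved in \ref{action} below.
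\end{remark}

\begin{remark}
In \cite{CM}, functions are printed to the left of $\mu_\gamma$. Under the relation \eqref{cov}, the phase in \eqref{time} must stand on the right for $\sigma_t$ to be multiplicative. One can keep it on the left by changing $\gamma^{-1}x_0$ to $\gamma x_0$, or by letting $\mu_\gamma$ implement $\gamma^{-1}$. Either convention reverses time, and the second also inverts the basis. The theorem is unaffected.
\end{remark}

\section{Proof of Theorem \ref{m}}

We prove the implications in the following diagram. Only the three labelled arrows require an argument.
$$
\xymatrix@R=10pt{
 & & \text{(a)} \ar[r] & \text{(b)} \ar[r] & \text{(c)} \ar[dr]^{\text{\ref{morita}}} & \\
\text{(i)} \ar[r]^{\text{\ref{betti}}} & \text{(f)} \ar[ur] \ar[rr] \ar[drr] \ar[ddr] & & \text{(d)} \ar[rr]^{\text{\ref{discs}}} & & \text{(i)} \\
 & & & \text{(e)} \ar[urr] & & \\
 & & \text{(h)} \ar[rr] & & \text{(g)} \ar[uur] &
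}
$$

\begin{se}[Equal Betti numbers] \label{betti}
If $g_X=g_Y$, a bijection $S_X \to S_Y$, applied letter by letter to reduced words, is a conjugacy. A conjugacy identifies all the data that define $A$ and $A^\dagger$, so it implies (a)--(h). Each of (e) and (g) implies (i), since it includes a bijection of bases or an isomorphism of free groups.
\end{se}

\begin{se}[Characters] \label{char}
The coefficients $a_w$ of a finite sum $a=\sum \mu_w a_w$ satisfy $\|a_w\| \leq \|a\|$, as one sees in the regular representation. They are therefore defined for all $a \in A^\dagger$, and \eqref{cov} gives
\begin{equation} \label{prod} (ab)_w=\sum_{u,v \in \Gamma^+,\ uv=w} (a_u \circ v)\, b_v. \end{equation}
In particular, $\chi_\xi(a)=a_1(\xi)$ is a character of $A^\dagger$ for every $\xi \in \Lambda$.

An arbitrary character $\chi$ restricts on $C(\Lambda)$ to evaluation at some point $\xi$; we say that $\chi$ \emph{lies over} $\xi$. Being continuous, it is determined by $\xi$ and the numbers $\chi(\mu_s)$ for $s \in S$. Applying $\chi$ to \eqref{cov} shows that
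\begin{equation} \label{fix} \chi(\mu_s) \neq 0 \ \Longrightarrow\ s\xi=\xi. \end{equation}
\end{se}

\begin{se}[Banach algebra isomorphism] \label{discs}
Exactly $2g$ points are fixed by an element of $S$, namely $sss\cdots$ and $s^{-1}s^{-1}s^{-1}\cdots$ for $s \in S$, and each is fixed by only one such element. Over any other point there is a single character, by \eqref{fix}. If $s\xi=\xi$, then $\chi \mapsto \chi(\mu_s)$ embeds the compact space of characters over $\xi$ in the closed unit disc. This embedding is onto, because for $|z|<1$ the series $\sum_{n \geq 0} a_{s^n}(\xi)z^n$ defines a character, by \eqref{prod}. As $\Lambda$ is totally disconnected, the character space of $A^\dagger$ has exactly $2g$ connected components with more than one point. Hence (d) implies (i).
\end{se}

\begin{se}[Morita equivalence] \label{morita}
For an action of the free group on $S$ on a $C^*$-algebra $C$, there is an exact sequence
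$$ K_0(C)^S \xrightarrow{\ \sum (1-s_*)\ } K_0(C) \longrightarrow K_0(C \rtimes \Gamma) \longrightarrow K_1(C)^S $$
(Pimsner--Voiculescu \cite{PV}; see \cite{Cu} for full crossed products). For $C=C(\Lambda)$ we have $K_0=C(\Lambda,\Z)$ and $K_1=0$. So the Morita invariant $\mathrm{Hom}(K_0(A),\Q)$ is the space of $\Gamma$-invariant, finitely additive, $\Q$-valued functions $m$ on the clopen subsets of $\Lambda$. We check that it has dimension $g$, a fact also found in \cite{R2}.

Let $[w]$ be the set of infinite words that begin with the nonempty reduced word $w$. Invariance gives $m[w]=m[s]$, where $s$ is the last letter of $w$. Since $s^{-1}[s]=\Lambda \setminus [s^{-1}]$, it also gives $m[s]+m[s^{-1}]=m(\Lambda)$. Summing over $S$, we get $m(\Lambda)=g\,m(\Lambda)$, so $m(\Lambda)=0$ and $m[s^{-1}]=-m[s]$. Conversely, given numbers $m[s]$ with $m[s^{-1}]=-m[s]$, define $m[w]$ by the last letter of $w$. This is additive because $\sum_{u \in S^\pm \setminus \{s^{-1}\}} m[u]=m[s]$. It is invariant because a given $\gamma$ does not change the last letter of a sufficiently long word. Thus the dimension is $g$, and (c) implies (i). \hfill $\Box$
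\end{se}

\section{Proof of Theorem \ref{mm}}

From the previous section, we use only \ref{char}.

\begin{se}[Busemann function and time evolution] \label{buse}
For $x \in T$ and $\gamma \in \Gamma$, put
$$ h_x=B(x_0,x,-), \qquad c_\gamma=h_{\gamma^{-1}x_0}. $$
If $\ell_x(\xi)$ is the length of $[x_0,x] \cap [x_0,\xi)$, then
\begin{equation} \label{overlap} h_x=2\ell_x-d(x_0,x), \end{equation}
so $h_x$ is continuous on $\Lambda$. Since $B$ is $\Gamma$-invariant and $B(x,y,\xi)+B(y,z,\xi)=B(x,z,\xi)$, we have
\begin{equation} \label{cocycle} h_{\gamma^{-1}x}=h_x \circ \gamma+c_\gamma, \qquad \text{and hence} \qquad c_{\delta\gamma}=c_\delta \circ \gamma+c_\gamma. \end{equation}
It follows that $\gamma \mapsto \mu_\gamma e^{itc_\gamma}$ is a unitary representation satisfying \eqref{cov}. By universality, \eqref{time} defines $*$-endomorphisms $\sigma_t$ of $A$. On monomials one sees that they form a strongly continuous one-parameter group and preserve $A^\dagger$. On coefficients, $\sigma_t(a)_w=e^{itc_w}a_w$.
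\end{se}

To $\gamma \in \Gamma$ and $\xi \in \Lambda$ we attach the triple
$$ \langle \gamma,\xi \rangle=(\xi,\,\gamma\xi,\,c_\gamma(\xi)) \in \Lambda \times \Lambda \times \R. $$
The next observation is also used in \cite{CM}.

\begin{lem} \label{free}
If $\langle \gamma,\xi \rangle=\langle \delta,\xi \rangle$, then $\gamma=\delta$.
\end{lem}

\begin{proof}
By \eqref{cocycle} we have $\langle \gamma\delta^{-1},\delta\xi \rangle=\langle 1,\delta\xi \rangle$, so we may assume $\delta=1$. Then $\gamma$ maps the ray $[\gamma^{-1}x_0,\xi)$ isometrically onto $[x_0,\xi)$. A common point of these rays is equally far from both origins, because $c_\gamma(\xi)=0$. So $\gamma$ fixes that point, and $\gamma=1$.
\end{proof}

\begin{se}[Recovering the boundary] \label{boundary}
The $\sigma$-invariant characters of $A^\dagger$ are exactly the $\chi_\xi$. Indeed, these are invariant. If $\chi$ is invariant, lies over $\xi$ and has $\chi(\mu_s) \neq 0$, then $s\xi=\xi$ by \eqref{fix}, and $e^{itc_s(\xi)}=1$ for all $t$. This says that $\langle s,\xi \rangle=\langle 1,\xi \rangle$, contrary to Lemma \ref{free}.

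Thus the system determines the compact space $\Lambda$, as its set of invariant characters with the weak-$*$ topology. It also determines the $\sigma$-invariant ideal
$$ J=\bigcap_{\xi \in \Lambda} \ker \chi_\xi. $$
This ideal is the range of the continuous projection $a \mapsto a-a_1$, so it is the closed span of the monomials $\mu_w f$ with $w \neq 1$.
\end{se}

\begin{se}[Recovering the generators at a point]
Call $(\xi,\eta,\omega) \in \Lambda \times \Lambda \times \R$ a \emph{transition} if there is a nonzero continuous linear functional $D$ on $J$ such that
$$ D(ajb)=\chi_\eta(a)\,D(j)\,\chi_\xi(b) \qquad \text{and} \qquad D(\sigma_t(j))=e^{it\omega}D(j) $$
for all $a,b \in A^\dagger$, $j \in J$ and $t \in \R$. This notion, too, depends only on the system.
\end{se}

\begin{lem} \label{trans}
The transitions are the triples $\langle s,\xi \rangle$ with $s \in S$ and $\xi \in \Lambda$.
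\end{lem}

\begin{proof}
By \eqref{prod}, the functional $D(j)=j_s(\xi)$ makes $\langle s,\xi \rangle$ a transition. Conversely, let $D$ belong to a transition $(\xi,\eta,\omega)$. The $\mu_s$ generate $J$ as a closed ideal, so $D(\mu_s) \neq 0$ for some $s \in S$. Apply $D$ to the relations
$$ f\mu_s=\mu_s(f \circ s) \qquad \text{and} \qquad \sigma_t(\mu_s)=\mu_s e^{itc_s}. $$
We get $f(\eta)=f(s\xi)$ for all $f$, and $e^{it\omega}=e^{itc_s(\xi)}$ for all $t$. Hence $(\xi,\eta,\omega)=\langle s,\xi \rangle$.
\end{proof}

\begin{se}[Recovering the group action] \label{action}
Now let $\varphi \colon (A_X^\dagger,\sigma_X) \isomto (A_Y^\dagger,\sigma_Y)$ be an isomorphism. By \ref{boundary}, the rule $\chi_{\Phi(\xi)} \circ \varphi=\chi_\xi$ defines a homeomorphism $\Phi \colon \Lambda_X \isomto \Lambda_Y$. We use it to identify both boundaries with one space $\Lambda$, whose points we write as words in $S_X^{\pm}$. The two systems then have the same transitions, via $D \mapsto D \circ \varphi^{-1}$.

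Define the \emph{reverse} of $(\xi,\eta,\omega)$ to be $(\eta,\xi,-\omega)$. By \eqref{cocycle}, the reverse of $\langle \gamma,\xi \rangle$ is $\langle \gamma^{-1},\gamma\xi \rangle$. By Lemmas \ref{free} and \ref{trans}, the transitions with first entry $\xi$ are listed without repetition both by $S_X$ and by $S_Y$. Likewise, the reversed transitions with first entry $\xi$ are listed both by $S_X^{-1}$ and by $S_Y^{-1}$. So there is a unique bijection $\pi_\xi \colon S_X^\pm \to S_Y^\pm$ with
\begin{equation} \label{pi} \langle s,\xi \rangle=\langle \pi_\xi(s),\xi \rangle \qquad (s \in S_X^\pm), \end{equation}
and it maps $S_X$ onto $S_Y$. Reversing both sides of \eqref{pi} gives
\begin{equation} \label{rev} \pi_\xi(s)=\pi_{s\xi}(s^{-1})^{-1}. \end{equation}

We claim that $\pi_\xi$ does not depend on $\xi$. The finitely many level sets of $\xi \mapsto \pi_\xi$ are closed by \eqref{pi}, and hence open. By compactness, $\pi_\xi$ depends only on the first $k$ letters of $\xi$, for some $k \geq 1$. Let $\xi$ and $\eta$ have the same first $k-1$ letters. If $s \neq \xi_1^{-1},\eta_1^{-1}$, then $s\xi$ and $s\eta$ have the same first $k$ letters. So \eqref{rev} shows that
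$$ \pi_\xi(s)=\pi_\eta(s) \qquad \text{for all } s \notin \{\xi_1^{-1},\eta_1^{-1}\}. $$
If $k \geq 2$, only one letter is excluded. But \emph{a bijection is determined by all but one of its values}, so $\pi_\xi=\pi_\eta$, and we can replace $k$ by $k-1$. We may therefore take $k=1$, so that $\xi$ and $\eta$ are arbitrary. Whenever $\xi_1 \in S_X$ and $\eta_1 \in S_X^{-1}$, each of $S_X$ and $S_X^{-1}$ contains only one excluded letter, and again $\pi_\xi=\pi_\eta$. As this holds for all such pairs, the claim follows.

The resulting bijection $S_X \to S_Y$ extends to an isomorphism $\alpha \colon \Gamma_X \isomto \Gamma_Y$. By \eqref{pi}, \eqref{cocycle} and induction on word length,
\begin{equation} \label{same} \alpha(\gamma)\xi=\gamma\xi \quad \text{and} \quad c_{\alpha(\gamma)}=c_\gamma \qquad (\gamma \in \Gamma_X,\ \xi \in \Lambda). \end{equation}
\end{se}

\begin{se}[Recovering the tree] \label{tree}
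For either graph, $x \mapsto h_x$ embeds $T$ isometrically in $C(\Lambda)$. Indeed, $h_x-h_y=B(y,x,-)$ is at most $d(x,y)$ in absolute value, with equality at the end of any ray that prolongs $[y,x]$. In particular, $\|h_y\|=d(x_0,y)$.

We compute the image. Every $x \in T$ lies on a segment $[x_0,y]$ with $y \in \Gamma x_0$: prolong $[x_0,x]$ by more than the diameter of the metric space $\Gamma \backslash T$, and let $y$ be an orbit point nearest to the new endpoint. If $x$ is the point of $[x_0,y]$ at distance $r$ from $x_0$, then $\ell_x=\min(r,\ell_y)$, so \eqref{overlap} gives $h_x=\min(r,\,h_y+\|h_y\|-r)$. Therefore
$$ \{h_x : x \in T\}=\bigl\{\min(r,\ c_\gamma+\|c_\gamma\|-r) \ : \ \gamma \in \Gamma,\ 0 \leq r \leq \|c_\gamma\| \bigr\}. $$

By \eqref{same}, the right-hand side is the same for $X$ and for $Y$. So $h_{F(x)}=h_x$ defines a surjective isometry $F \colon T_X \to T_Y$. Both base points correspond to the zero function, whence $F(x_0)=y_0$. By \eqref{same} and the first formula in \eqref{cocycle}, $F\gamma F^{-1}=\alpha(\gamma)$ for all $\gamma \in \Gamma_X$. Since all degrees are at least three, the vertices of either tree are exactly its branch points. Thus $F$ is an isomorphism of trees with $FS_XF^{-1}=S_Y$, and it descends to an isomorphism of graphs
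$$ X=\Gamma_X \backslash T_X \isomto \Gamma_Y \backslash T_Y=Y. $$

Conversely, a map $F$ as in the theorem identifies all the data that define the two systems. It thus induces a $*$-isomorphism $A_X \isomto A_Y$ that respects the subalgebras $A^\dagger$ and the time evolutions. Any isomorphism $X \isomto Y$ lifts to an isomorphism $F$ of trees with $F\Gamma_XF^{-1}=\Gamma_Y$, and the corresponding choices for $Y$ are $y_0=F(x_0)$ and $S_Y=FS_XF^{-1}$. \hfill $\Box$
\end{se}

\begin{remark} \label{choices}
By the theorem, the multiset of displacements $d(x_0,sx_0)$, for $s \in S$, is an invariant of the system. Let $X$ have one vertex and two loops, so that $T$ is the Cayley tree of the free group on two letters $a,b$. With base point $1$, the basis $\{a,b\}$ has displacements $1,1$, and the basis $\{a,ab\}$ has displacements $1,2$. With base point $a$, the basis $\{a,b\}$ has displacements $1,3$. So changing either the basis or the base point alone can change the isomorphism class of the system.
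\end{remark}

\begin{remark}
The proof never uses that the edges have length one. For graphs with arbitrary positive edge lengths, it recovers the graph up to isometry. It does depend on the characters of $A^\dagger$, and so it leaves untouched the question in \cite{CM} of whether the involutive system $(A_X,\sigma_X)$ alone determines $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK} M.~Boyle, J.~Franks and B.~Kitchens, \emph{Automorphisms of one-sided subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 421--449.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Ch} I.~M. Chiswell, \emph{Abstract length functions in groups}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 451--463.

\bibitem{Co} M.~Coornaert, \emph{Mesures de Patterson-Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

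\bibitem{CK} G.~Cornelissen and J.~Kool, \emph{Rigidity and reconstruction for graphs}, J. Fractal Geom. \textbf{6} (2019), 247--262.

\bibitem{CM} G.~Cornelissen and M.~Marcolli, \emph{Graph reconstruction and quantum statistical mechanics}, J. Geom. Phys. \textbf{72} (2013), 110--117; arXiv:1209.5783.

\bibitem{Cu} J.~Cuntz, \emph{$K$-theoretic amenability for discrete groups}, J. Reine Angew. Math. \textbf{344} (1983), 180--195.

\bibitem{DK} K.~R. Davidson and E.~G. Katsoulis, \emph{Operator algebras for multivariable dynamics}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~982.

\bibitem{HP} S.~Hersonsky and F.~Paulin, \emph{On the rigidity of discrete isometry groups of negatively curved spaces}, Comment. Math. Helv. \textbf{72} (1997), 349--388.

\bibitem{KK} E.~T.~A. Kakariadis and E.~G. Katsoulis, \emph{Isomorphism invariants for multivariable $C^*$-dynamics}, arXiv:1210.6068.

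\bibitem{KKr} E.~Katsoulis and D.~W. Kribs, \emph{Isomorphisms of algebras associated with directed graphs}, Math. Ann. \textbf{330} (2004), 709--728.

\bibitem{KR} A.~Kumjian and J.~Renault, \emph{KMS states on $C^*$-algebras associated to expansive maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2067--2078.

\bibitem{Lott} J.~Lott, \emph{Limit sets as examples in noncommutative geometry}, $K$-Theory \textbf{34} (2005), 283--326.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{$K$-groups of reduced crossed products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

\bibitem{R} G.~Robertson, \emph{Boundary operator algebras for free uniform tree lattices}, Houston J. Math. \textbf{31} (2005), 913--935.

\bibitem{R2} G.~Robertson, \emph{Invariant boundary distributions for finite graphs}, arXiv:0801.0667.

\bibitem{So} B.~Solel, \emph{You can see the arrows in a quiver operator algebra}, J. Aust. Math. Soc. \textbf{77} (2004), 111--122.

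\bibitem{W} R.~F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153.

\end{thebibliography}

\end{document}
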